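\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Exp}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Cov}{\text{\normalfont\scshape Cover-Time}}
\newcommand{\MaxCov}{\text{\normalfont\scshape Max-Cover-Time}}
\title{Why Is Cover Time Hard to Compute?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Because it counts Euler tours. Aghazadeh proved that comparing an expected
cover time with a rational number is \#P-hard, both for a given start and for
the worst start. This remains true when the graph consists of a planar
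bipartite graph of maximum degree four and one universal vertex. We give a
simpler proof of both theorems, with all of these restrictions. We keep the
original constructions and replace most of their analysis by two exact
formulas. The first describes how the walk crosses a subdivided edge, and it
makes the hardness for given starts a short calculation. The second describes
how cover time depends on the number of leaves at the universal vertex. It
identifies the worst start and reduces that problem to the same calculation.
\end{abstract}

\section{Introduction}
Run a random walk on a finite connected graph until no vertex is left
unvisited. The expected duration is easy to estimate by simulation.
Georgakopoulos, Haslegrave, Sauerwald, and Sylvester~\cite{GHSS} asked how
hard it is to compute exactly, and Aghazadeh~\cite{Agh} recently showed that
it is \#P-hard. \textbf{We give a simpler proof of this result at full
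strength.}

For a connected simple undirected graph $G$, let $C_G(s)$ be the expected
number of steps that simple random walk from $s$ needs to visit every vertex.
The start counts as visited. Put $M(G)=\max_s C_G(s)$ and
\[
 \Cov=\{(G,s,r):C_G(s)\le r\},\qquad
 \MaxCov=\{(G,r):M(G)\le r\},
\]
where $r$ is a rational written in binary. Call $G$ a \emph{hub graph} if it
has diameter two and contains a vertex $z$, the \emph{hub}, such that $z$ is
adjacent to all other vertices, all other vertices have degree at most five,
and $G-z$ is planar and bipartite.

\begin{theorem}[Aghazadeh]\label{thm:main}
On hub graphs, $\Cov$ is \#P-hard under polynomial-time Turing reductions.
\end{theorem}

\begin{theorem}[Aghazadeh]\label{thm:max}
On hub graphs, $\MaxCov$ is \#P-hard under polynomial-time Turing reductions.
\end{theorem}

As in~\cite{Agh}, we reduce from counting Euler tours. Brightwell and
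Winkler~\cite{BW} proved that problem hard, and Ge and
\v Stefankovi\v c~\cite{GS} extended their result to planar 4-regular graphs.
Our argument also retains the precision bound of~\cite{Agh}.

\begin{corollary}[Linear precision suffices]\label{cor:bits}
On hub graphs with $m$ vertices, computing the $O(m)$-bit integer
$\lfloor 2^{2m}C_G(s)\rfloor$ is \#P-hard under polynomial-time Turing
reductions. So is computing any rational of polynomial length within
$2^{-2m}$ of $C_G(s)$.
\end{corollary}

\paragraph{Proof structure.}
Both reductions approximate a weighted probability $\Psi$ that the walk
covers a subdivided graph $S$ before it meets the hub. A single rounding
statement, Proposition~\ref{prop:round}, turns $\Psi$ into the number of Euler
tours. The constructions, their vocabulary, and the count in
Lemma~\ref{lem:short} come from~\cite{Agh}. We use no result of that paper
without proof.

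\paragraph{Starting from a given vertex.}
The proof in~\cite{Agh} reverses time, estimates the probability of crossing
a subdivided edge from above and from below, and computes a normalizing
constant from local linear systems whose bit sizes must then be bounded. We
run the walk forwards only, and we find the crossing probability exactly. The
normalizing constant becomes an explicit product, from which the estimates
can be read off. The proof of Theorem~\ref{thm:main} ends in
Section~\ref{sec:round}.

\paragraph{Starting from the worst vertex.}
Here~\cite{Agh} attaches a cube and leaves to the hub, and locates the worst
start by a last-vertex identity and excursion estimates. The count is then
extracted by a signed coupling of walks on different graphs, a truncation in
the number of hub visits, a finite difference of high order, and a second
normalizing constant. We need none of these steps. \textbf{The cover time has
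a closed form in the number of leaves} (Lemma~\ref{lem:formula}). The worst
start is visible in this formula, and a linear combination of its values
approximates $\Psi$.

\section{Encoding Euler tours in a hub graph}\label{sec:graph}
Let $G$ be a connected planar 4-regular graph on $n\ge1$ vertices, with loops
and parallel edges allowed. Let $T(G)$ be its number of Euler tours up to
rotation and reversal. Precisely, $T(G)$ counts the ways to pair the four edge
ends at every vertex so that the edges form one closed trail.

\paragraph{Published results.}
We use three facts.
\begin{enumerate}
\item Computing $T(G)$ for such graphs is \#P-hard under polynomial-time
Turing reductions (\cite{BW} and \cite[Theorems 1 and 2]{GS}).
\item A nonsingular rational linear system can be solved exactly in
polynomial time~\cite{Bareiss}.
\item Expected cover times of connected simple graphs on $m$ vertices are at
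most $m^3$~\cite{AKLLR}. Hence bisection with $k+O(\log m)$ oracle queries
finds $C_G(s)$, or $M(G)$, to within $2^{-k}$.
\end{enumerate}

\paragraph{Building the skeleton.}
Cut one edge of $G$ into two pendant edges, ending at new vertices $a$ and
$b$, the \emph{anchors}. Then replace each of the $2n+1$ edges by a path of
three edges. The resulting \emph{skeleton} $K$ is simple and planar. It has
$n$ vertices of degree four, $4n+2$ of degree two, and two of degree one. Its
number of edges is
\[
 L=6n+3\ge9.
\]
Opening a tour at the cut edge shows that $K$ has exactly $T(G)$ Euler trails
from $a$ to $b$. Its other Euler trails are their reversals.

\paragraph{Stretching the skeleton and adding the hub.}
Put $\ell=8L$. Replace every edge of $K$ by a path of $\ell$ edges, called a
\emph{block}, to obtain $S$. The vertices of $K$ are the \emph{checkpoints} of
$S$. Since $K$ has $5n+4\le L$ vertices, the number $N$ of vertices of $S$
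satisfies
\begin{equation}\label{eq:N}
 (\ell-1)L\le N\le \ell L=8L^2.
\end{equation}
The graph $S$ is planar with maximum degree four, and it is bipartite because
$\ell$ is even. Joining a new vertex $z$ to all of $S$ therefore gives a hub
graph $G'$.

\section{Waiting for the hub}\label{sec:wait}
Let $X_t$ be the walk on $G'$. Write $H_A$ for the first time $t\ge0$ at which
it lies in $A$, with $H_\varnothing=\infty$, and let
$\sigma=\max_{v\in S}H_v$ be the time at which it has covered $S$. For a weight
function $w$ on $S$, define
\[
 \Psi(w)=\sum_{x\in S}\Exp_x\bigl[w(X_\sigma)\,\ind\{\sigma<H_z\}\bigr].
\]
The weight we need first is $h(x)=\Exp_xH_z$. Each step from $S$ goes to the
hub with probability between $1/5$ and $1/2$, so $2\le h\le5$ on $S$. We can
compute $h$ from its $N$ first-step equations.

For $x\in S$ we have $C_{G'}(x)=\Exp_x\max(\sigma,H_z)$, whereas one step from
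the hub gives $C_{G'}(z)=1+\frac1N\sum_{x\in S}\Exp_x\sigma$. Subtracting, and
applying the strong Markov property at $\sigma$, we get
\begin{equation}\label{eq:wait}
 \sum_{x\in S}C_{G'}(x)-N\bigl(C_{G'}(z)-1\bigr)
 =\sum_{x\in S}\Exp_x(H_z-\sigma)^+=\Psi(h).
\end{equation}

\section{Following the walk between checkpoints}\label{sec:route}
List the checkpoints visited before time $H_z$, and delete immediate
repetitions. The result is a walk in $K$, possibly empty, called the
\emph{route}. To make one step of its route, the walk must visit every vertex
of the corresponding block.

\begin{lemma}[Shortest covering walks]\label{lem:short}
A walk in $K$ that visits every vertex has at least $L$ steps. If it has
exactly $L$ steps, it is an Euler trail.
\end{lemma}
\begin{proof}
Deleting the vertices of $G$ from $K$ leaves $2n+1$ disjoint paths, with
$4n+4$ vertices in total. The walk visits all these vertices, and it makes at
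least $2n$ visits to vertices of $G$ in order to change paths. This accounts
for $6n+4=L+1$ visits.

If there are no other visits, each path is run through exactly once, from end
to end. The neighbor of an anchor is then visited only once, so the anchors
are the two ends of the walk. At every other end of a path, the walk uses the
edge attaching that end to a vertex of $G$. So its $L$ steps use all $L$ edges.
\end{proof}

Define integers by $f_0=0$, $f_1=1$, and $f_{i+1}=3f_i-f_{i-1}$, and put
$f=f_\ell$. By induction $2f_i\le f_{i+1}\le3f_i$ for $i\ge1$, so
\begin{equation}\label{eq:f}
 2^{\ell-1}\le f\le3^{\ell-1}.
\end{equation}

\begin{lemma}[The law of the route]\label{lem:law}
From a checkpoint of degree $d$ in $K$, the route moves to any given neighbor
with probability
\[
 p_d=\frac1{(d+1)f-df_{\ell-1}}\in\left[\frac1{5f},\frac1f\right].
\]
Summed over all starts in $S$, the probability that the route begins at a
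given anchor is $\alpha=(f_1+\dots+f_\ell)/f\ge1$.
\end{lemma}
\begin{proof}
Number the vertices of a block $0,\dots,\ell$. Let $\phi(i)$ be the
probability, starting at $i$, of reaching $\ell$ before both $0$ and $z$. Then
$\phi(0)=0$, $\phi(\ell)=1$, and $3\phi(i)=\phi(i-1)+\phi(i+1)$ for
$0<i<\ell$. Hence $\phi(i)=f_i/f$. Summing over the block at an anchor gives
$\alpha$.

From a checkpoint, the walk enters each of its $d$ blocks with probability
$1/(d+1)$. It then crosses that block with probability $1/f$, comes back with
probability $f_{\ell-1}/f$, and otherwise falls into the hub. Thus
$(d+1)p_d=1/f+d\,(f_{\ell-1}/f)\,p_d$. The bounds hold because $d\le4$ and
$0\le f_{\ell-1}\le f$.
\end{proof}

\section{Rounding to the number of tours}\label{sec:round}
\begin{proposition}[Decoding $\Psi$]\label{prop:round}
Given $G$, rational weights $w:S\to[1,5]$, and a rational $\widehat\Psi$
within $N4^{-N}$ of $\Psi(w)$, we can compute $T(G)$ in polynomial time.
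\end{proposition}
\begin{proof}
Suppose the first $L$ steps of the route form an Euler trail of $K$. Then
every block is crossed before the hub is reached, and the last new vertex of
$S$ is the trail's final anchor. Every Euler trail leaves its first anchor
once, each vertex of degree two once, and each vertex of degree four twice. By
Lemma~\ref{lem:law} and the strong Markov property, a trail and its reversal
together contribute
\[
 F=\bigl(w(a)+w(b)\bigr)\,\alpha\,p_1\,p_2^{4n+2}\,p_4^{2n}\ \ge\ (5f)^{-L}
\]
to $\Psi(w)$. This product is computable in polynomial time.

By Lemma~\ref{lem:short}, any other walk with $\sigma<H_z$ has a route of at
least $L+1$ steps. The route continues from any checkpoint with probability at
most $4/f$. Therefore
\[
 0\le\Psi(w)-T(G)F\le5N(4/f)^{L+1}.
\]
Dividing by $F$ and using \eqref{eq:N}, \eqref{eq:f}, and $L\ge9$ gives
\[
 0\le\frac{\Psi(w)}F-T(G)\le\frac{20^{L+1}N}{f}
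 \le320L^2\left(\frac{20}{256}\right)^L<\frac14.
\]
The same bounds give
\[
 4^NF\ge\left(\frac{4^{\ell-1}}{5\cdot3^{\ell-1}}\right)^L\ge10^L\ge4N,
\]
so $|\widehat\Psi-\Psi(w)|\le F/4$. Hence
$T(G)=\lfloor\widehat\Psi/F+1/2\rfloor$.
\end{proof}

\begin{proof}[\underline{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:bits}}]
The graph $G'$ has $m=N+1$ vertices. A $\Cov$ oracle gives every $C_{G'}(x)$
to within $2^{-2m}$ by bisection, and either oracle in
Corollary~\ref{cor:bits} does so directly. Equation~\eqref{eq:wait} then gives
$\Psi(h)$ to within $2N2^{-2m}<N4^{-N}$, and Proposition~\ref{prop:round}
gives $T(G)$. The bound on the output length in the corollary follows from
$C_G(s)\le m^3$.
\end{proof}

\section{Adding a cube and leaves}\label{sec:leaves}
Let $B$ be the disjoint union of $S$ and the three-dimensional cube, and put
$D=N+8$, its number of vertices. By~\eqref{eq:N}, $D>600$. For $j\ge1$, form
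$Q_j$ by joining $z$ to all of $B$ and to $j$ new leaves. Each $Q_j$ is a hub
graph. Fix a cube vertex $q$.

For $x\in B\cup\{z\}$ and $A\subseteq B$, define
\begin{alignat*}{2}
 e_x(A)&=\Prob_x(H_z<H_A),&\qquad
 \kappa(A)&=\sum_{y\in B}\bigl(1-e_y(A)\bigr),\\
 g_x(A)&=\Exp_x\min(H_A,H_z),&
 \theta(A)&=\sum_{y\in B}\bigl(2+g_y(A)-e_y(A)\bigr).
\end{alignat*}
These quantities concern the walk only until it meets the hub, so they do not
depend on $j$. We continue to write $h(x)=\Exp_xH_z=g_x(\varnothing)$; this
equals $4$ on the cube. Note that
\[
 |A|\le\kappa(A)\le D,\qquad 0\le\theta(A)\le7D.
\]

The dependence on $j$ will enter through the decreasing function
\[
 \beta_j(u)=\frac{j!}{(u+1)(u+2)\cdots(u+j)}\qquad(u\ge0).
\]
For $u>0$, Euler's Beta integral and the inequality $1-s\le\exp(-s)$ give
\begin{equation}\label{eq:beta}
 \sum_{i=0}^j\binom ji\frac{(-1)^i}{u+i}
 =\int_0^1s^{u-1}(1-s)^j\,ds=\frac{\beta_j(u)}u,
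 \qquad \beta_j(u)\le\Gamma(u+1)\,j^{-u}.
\end{equation}

\begin{lemma}[Cover time as a function of the number of leaves]\label{lem:formula}
For every $x\in B\cup\{z\}$,
\begin{equation}\label{eq:formula}
 C_{Q_j}(x)=h(x)+\Lambda_j-\sum_{\varnothing\ne A\subseteq B}
 (-1)^{|A|}e_x(A)\,\frac{\theta(A)+2j}{\kappa(A)}\,\beta_j(\kappa(A)),
\end{equation}
where $\Lambda_j$ does not depend on $x$ and is computable in time polynomial
in $D$ and $j$.
\end{lemma}
\begin{proof}
The walk meets the hub before any leaf, so the cover time is the largest of
the hitting times $H_v$ with $v\ne z$. By inclusion--exclusion,
\[
 C_{Q_j}(x)=\sum_W(-1)^{|W|+1}\,\Exp_xH_W,
\]
where $W$ ranges over the nonempty sets of non-hub vertices. Let $W$ consist
of $A\subseteq B$ and $i$ leaves, and put $\mu=\Exp_zH_W$. Then
$\Exp_xH_W=g_x(A)+e_x(A)\mu$, and one step from the hub gives
\[
 (D+j)\mu=\sum_{y\in B}\bigl(1+g_y(A)+e_y(A)\mu\bigr)+i+(j-i)(2+\mu).
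\]
Solving for $\mu$, we find
\[
 \Exp_xH_W=g_x(A)-e_x(A)+e_x(A)\,\frac{\theta(A)+2j}{\kappa(A)+i}.
\]
Now sum over the $\binom ji$ choices of leaves and over $i$. For
$A\ne\varnothing$, the part independent of $i$ cancels, and \eqref{eq:beta}
gives the term of~\eqref{eq:formula} indexed by $A$. For $A=\varnothing$ we
have $e_x=1$, $\kappa=0$, and $i\ge1$. These sets contribute
$h(x)+\Lambda_j$, where
\[
 \Lambda_j=\bigl(\theta(\varnothing)+2j\bigr)
 \sum_{i=1}^j\binom ji\frac{(-1)^{i+1}}i-1,
 \qquad \theta(\varnothing)=\sum_{y\in B}\bigl(1+h(y)\bigr).\qedhere
\]
\end{proof}

From now on, put $J=D^{10}$.

\begin{lemma}[The worst start]\label{lem:worst}
If $j\ge J$, then $M(Q_j)=C_{Q_j}(q)$.
\end{lemma}
\begin{proof}
We first show that the sum in~\eqref{eq:formula} is small. Its term indexed by
$A$ has absolute value at most $3j\beta_j(\kappa(A))$. We have
$\kappa(A)\ge|A|$. For $A=\{v\}$ we also have $\kappa(A)\ge6/5$, because a
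neighbor of $v$ in $B$ steps to $v$ with probability at least $1/5$.
By~\eqref{eq:beta}, the absolute value of the sum is at most
\[
 3j\Bigl(2Dj^{-6/5}+\sum_{k\ge2}\binom Dk k!\,j^{-k}\Bigr)
 \le\frac{6D}{j^{1/5}}+\frac{6D^2}j\le\frac7D<\frac1{14}.
\]

Next let $h^*=\max_Sh$. One step shows that $h\le1+\frac23h^*$ at vertices of
degree at most two in $S$. No two vertices of degree four in $S$ are adjacent,
so at those vertices $h\le1+\frac45(1+\frac23h^*)$. Whichever kind attains the
maximum, $h^*\le27/7=4-1/7$. Since $h(q)=4$ and $h(z)=0$,
formula~\eqref{eq:formula} shows that $C_{Q_j}(q)$ exceeds the cover time from
every vertex of $S$, and exceeds $1+C_{Q_j}(z)$. The latter bounds the cover
time from a leaf. Finally, all cube vertices have the same cover time by
symmetry.
\end{proof}

\section{Extrapolating in the number of leaves}\label{sec:extra}
We will combine the values of~\eqref{eq:formula} for $J\le j\le2J$ so that
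$\kappa(A)$ drops out of every term.

\begin{lemma}[Approximating the identity function]\label{lem:approx}
In time polynomial in $D$ we can compute rationals
$\gamma_J,\dots,\gamma_{2J}$ such that
\[
 \Bigl|\,u-\sum_{j=J}^{2J}\gamma_j\beta_j(u)\Bigr|\le2^{-J}
 \qquad(0\le u\le D).
\]
\end{lemma}
\begin{proof}
Put $\Pi(u)=(u+1)\cdots(u+2J)$, and let $P(u)$ consist of the terms of degree
at most $J$ in $u\Pi(u)$. The product $\Pi\beta_j$ is a polynomial of degree
exactly $2J-j$. So a triangular linear system gives rationals $\gamma_j$ with
$\sum_{j=J}^{2J}\gamma_j\Pi\beta_j=P$.

The omitted terms of $u\Pi(u)$ have nonnegative coefficients and degree at
least $J+1$. Compare their values at $u\le D$ with their values at $J$. Since
$\Pi(u)\ge\Pi(0)$ and $\Pi(J)/\Pi(0)=\binom{3J}J\le8^J$, we obtain
\[
 0\le u-\frac{P(u)}{\Pi(u)}
 \le\left(\frac DJ\right)^{J+1}\frac{J\,\Pi(J)}{\Pi(0)}
 \le D\left(\frac{8D}J\right)^J\le2^{-J}.\qedhere
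\]
\end{proof}

\begin{proof}[\underline{Proof of Theorem~\ref{thm:max}}]
\textbf{Removing $\kappa$.} Fix a nonempty $A\subseteq B$ and abbreviate
$\kappa=\kappa(A)\in[1,D]$ and $\theta=\theta(A)$. The definition of $\beta_j$
gives $(\kappa+j)\beta_j(\kappa)=\kappa\beta_j(\kappa-1)$, so
\[
 \frac{\theta+2j}\kappa\,\beta_j(\kappa)
 =\Bigl(\frac\theta\kappa-2\Bigr)\beta_j(\kappa)+2\beta_j(\kappa-1).
\]
Multiply by $\gamma_j$ and sum over $j$. By Lemma~\ref{lem:approx}, the result
is within $8D\,2^{-J}$ of $(\theta-2\kappa)+2(\kappa-1)=\theta-2$.
Lemmas~\ref{lem:formula} and~\ref{lem:worst} now show that
\[
 Y=\theta(\varnothing)-2+\sum_{j=J}^{2J}\gamma_j\bigl(4+\Lambda_j-M(Q_j)\bigr)
\]
is within $8D\,2^{D-J}$ of
\[
 Z=\sum_{A\subseteq B}(-1)^{|A|}e_q(A)\bigl(\theta(A)-2\bigr).
\]

\textbf{Identifying $Z$.} Split $A$ into its part $A'$ in the cube and its
part $A''$ in $S$. Until it meets the hub, a walk stays in one component of
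$B$. So $e_y(A)$ and $g_y(A)$ depend only on $A'$ when $y$ is in the cube, and
only on $A''$ when $y\in S$. Everything independent of $A''$ cancels in the
alternating sum, leaving
\[
 Z=\Bigl(\sum_{A'}(-1)^{|A'|}e_q(A')\Bigr)
 \sum_{y\in S}\ \sum_{A''\subseteq S}(-1)^{|A''|}\bigl(g_y(A'')-e_y(A'')\bigr).
\]
By inclusion--exclusion, the first factor is the probability $\rho$ that the
walk from $q$ covers the cube before meeting the hub. This is a fixed rational
number, and a Hamiltonian path of the cube shows that $\rho\ge4^{-7}$. For the
second factor, use
\[
 \sum_{A''\subseteq S}(-1)^{|A''|}\,\ind\{H_{A''}>t\}=\ind\{\sigma\le t\}.
\]
Summing this over $0\le t<H_z$ evaluates the $g_y$ terms as
$\Exp_y(H_z-\sigma)^+$. Taking $t=H_z$ evaluates the $e_y$ terms as
$\Prob_y(\sigma<H_z)$. By~\eqref{eq:wait},
\[
 Z=\rho\,\bigl(\Psi(h)-\Psi(1)\bigr)=\rho\,\Psi(h-1).
\]

\textbf{Querying the oracle.} The graphs $Q_J,\dots,Q_{2J}$ have polynomial
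size, and the $\gamma_j$ have polynomial bit length. Bisection with a
$\MaxCov$ oracle therefore gives $Y$ to within $2^{-J}$ in polynomial time.
Dividing by $\rho$ gives $\Psi(h-1)$ to within
$4^7(8D\,2^D+1)2^{-J}<4^{-N}$. Since $1\le h-1\le4$ on $S$,
Proposition~\ref{prop:round} recovers $T(G)$.
\end{proof}

\section{Scope and open questions}
We have reproved the hardness statements of~\cite{Agh}. That paper also places
both problems in $\mathrm P^{\mathrm{NP}^{\mathrm{PP}}}$ by a separate
argument, which we do not revisit. The crude estimate in
Lemma~\ref{lem:worst} has a price: our graphs $Q_j$ have $O(N^{10})$ vertices,
where those of~\cite{Agh} have $O(N)$. The questions raised there about
bounded degree, trees, and many-one reductions are not settled by our proof.

\paragraph{Related work.}
Besides the graph $G'$ and Lemma~\ref{lem:short}, we owe to~\cite{Agh} the
idea of comparing the hub's cover time with those of its neighbors, the
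rounding strategy, the cube and the constant $27/7$, and the idea of varying
the number of leaves. Inclusion--exclusion over hitting times of sets is
classical. It appears in the upper bound of~\cite{Agh} and in Si's study of
edge additions~\cite{Si}. The integers $f_i$ are the Fibonacci numbers of even
index, whose role in the electrical theory of fans and wheels is well
known~\cite{BG}. Recovering a count from a one-parameter family of instances
goes back to Valiant~\cite{Valiant}.

\section*{AI methodology}
An AI model developed and wrote this paper. Unlike the proofs in~\cite{Agh},
those given here have not been formally verified. No step depends on a
computer calculation.

\end{document}
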